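\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Rad}{\mathbf{Rad}}
\newcommand{\Brad}{B_{\mathrm{rad}}}
\newcommand{\Bcov}{B_{\mathrm{cov}}}
\newcommand{\Popt}{P_{\mathrm{opt}}}

\begin{document}
\title{Sublinear Time Algorithms for Minimum Enclosing Ball from One Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We revisit Ding's hybrid approximation theorem for the Minimum Enclosing Ball (MEB) of $n$ points in $\mathbb{R}^d$. It says that uniform sampling and one pass over the data suffice to find either a ball that covers every point with at most $1+\epsilon$ times the optimal radius, or a ball that covers $(1-\delta)n$ points with at most the optimal radius. The original proof uses core-sets, a stability theorem for the center, a binary search on the radius, and an algorithm for MEB with outliers. We give a proof that needs only one telescoping sum and one union bound. The algorithm is a single loop that moves a center toward the farthest point of a small random batch. It also lowers the number of samples from exponential in $1/\epsilon^2$ to $O(\epsilon^{-2}\delta^{-1}\log(2/\epsilon))$, and it uses $O(d)$ space. The same loop yields Ding's algorithmic guarantees for stable instances and for MEB with outliers.
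\end{abstract}

\section{Introduction}

The {\em Minimum Enclosing Ball (MEB)} problem asks for the smallest ball containing a set $P$ of $n$ points in $\mathbb{R}^d$. In learning applications such as training support vector machines~\cite{TKC}, both $n$ and $d$ can be large, and one would like to read the data as little as possible. Sampling alone cannot approximate the radius well, because a single unseen point may determine it.

Ding~\cite{Ding} found two ways around this obstacle. If the instance is \textbf{stable}, meaning that deleting a few points barely changes the radius, then a sample of size independent of $n$ and $d$ is enough. For an arbitrary instance he gave a \textbf{hybrid algorithm}, which adds one pass and makes an error either in the radius or in the number of covered points, but not in both. The hybrid result \cite[Theorem~7]{Ding} is the central theorem of that paper, and its proof draws on nearly everything developed before it. This raises a question:

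\vspace{0.05in}
{\em Does the hybrid theorem have a short, direct proof?}

\subsection{Main Ideas and Results}

We give such a proof, with the bounds in Table~\ref{tab}. The main result is Theorem~\ref{thm-main}. Its proof consists of Lemmas~\ref{lem-key} and~\ref{lem-sample} and a few lines in Section~\ref{sec-general}, and it relies on no outside result.

The algorithm repeatedly draws a batch of points, finds the one farthest from the current center, and moves the center toward it. Let $\rho$ be the smallest of these farthest distances. \textbf{This one number plays two roles.} First, in the round where $\rho$ occurred, a ball of radius $\rho$ covered a whole random batch, so it probably covers most of $P$. Second, the selected points have weighted variance at least about $\rho^2$. Points that lie in the optimal ball and have nearly the largest possible variance must have their mean close to its center, and this mean is our last center. So either $\rho$ is below the optimal radius, and we have a covering approximation, or the last center is nearly optimal, and we have a radius approximation. The pass tells us which ball to return.

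In comparison, the proof in~\cite{Ding} runs two separate algorithms and compares their answers. One is a binary search over a core-set oracle; it needs an analysis of core-sets with inexact centers, an initial estimate of the radius, and a geometric theorem on the centers of stable instances. The other solves MEB with outliers by exponentially many trials, using the Uniform-Adaptive Sampling and Sandwich lemmas. None of these ingredients occurs in our proof of Theorem~\ref{thm-main}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
\hline
 & \textbf{Ding~\cite{Ding}} & \textbf{This paper}\\ \hline
Stable instance: time & $\tilde O\big((\frac{1}{\epsilon^2\beta_0}+\frac1{\epsilon^8})d\big)$ & $O\big(\frac{d}{\epsilon^2\beta_0}\log\frac2\epsilon\big)$\\ \hline
General instance: the factor $h$ & $\exp(O(1/\epsilon^2))$ for fixed $\delta$ & $O\big(\frac1{\epsilon^2\delta}\log\frac2\epsilon\big)$\\ \hline
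General instance: space & $O(hd)$ & $O(d)$\\ \hline
\end{tabular}
\vspace{0.08in}
\caption{Bounds for constant success probability; $\beta_0$ is a lower bound on the stability parameter. Both hybrid algorithms make one pass and take time $O((n+h)d)$, or $O(n+hd+M)$ if the input has $M$ non-zero entries. Remark~\ref{rem-delta} discusses the dependence on $\delta$.}
\label{tab}
\end{table}

\textbf{Organization.} Section~\ref{sec-pre} fixes the definitions, and Section~\ref{sec-loop} analyzes the loop. Sections~\ref{sec-stable}, \ref{sec-general} and~\ref{sec-outlier} apply it, independently of one another, to stable instances, general instances, and instances with outliers. We do not revisit the results of~\cite{Ding} on inferring the degree of stability or on shapes other than balls.

\subsection{Previous Work}

The closest work is~\cite{Ding}, which builds on~\cite{Ding20,Ding21}. The stability notion and the hybrid guarantee are Ding's. So is the use of the farthest point of a uniform batch, which appears in his core-set oracle. We know of no other proof of the hybrid theorem.

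\vspace{0.05in}
\textbf{Iterative methods for MEB.} B\u{a}doiu and Clarkson~\cite{BC} introduced the iteration that moves the center toward the farthest input point with a decreasing step size. It is a Frank--Wolfe method for the dual problem, whose objective is a weighted variance; see Clarkson~\cite{C10} and Y{\i}ld{\i}r{\i}m~\cite{Y}. Our step size and the weighted summation that goes with it are standard in convex optimization~\cite{J,LSB}, and inequality~(\ref{eq-key}) below is a convergence bound of this familiar kind. Our contribution is the observation that this bound, stated for the smallest sampled distance $\rho$, already contains the hybrid theorem.

Panigrahy~\cite{Pan} and Mahpud and Sheffet~\cite{MS} give simple methods that move toward uncovered points. The private algorithm of~\cite{MS} also uses a win-win argument, stopping early when few points are uncovered. Both methods search over guesses of the radius and scan the input repeatedly.

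\vspace{0.05in}
\textbf{Sublinear and streaming algorithms.} Alon {\em et al.}~\cite{ADPR} test clusterability by sampling. Clarkson, Hazan and Woodruff~\cite{CHW} approximate MEB in sublinear time by averaging points drawn according to multiplicative weights on the whole input. Recently Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM} showed that $2/\sqrt e$ is the approximation threshold for small-space one-pass streaming. They too summarize points by a weighted mean and variance.

\section{Definitions and Preliminaries}
\label{sec-pre}

We use the unit-cost RAM model of~\cite{Ding}. Samples from $P$ are uniform and independent, and a sparse input is given by the lists of non-zero entries of its points. We write $\B(c,r)$ for the closed ball with center $c$ and radius $r\ge0$, and $\Rad(P)$ for the radius of the MEB of $P$. A ball {\em misses} the points of $P$ that lie outside it.

\begin{definition}[Two kinds of approximation]
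A ball is a $\lambda$-radius approximation if it contains $P$ and has radius at most $\lambda\Rad(P)$. It is a $(1-\delta)$-covering approximation if it misses at most $\delta n$ points and has radius at most $\Rad(P)$.
\end{definition}

\begin{definition}[Stability]
\label{def-stable}
$P$ is $(\alpha,\beta)$-stable if $\Rad(P\setminus Q)>(1-\alpha)\Rad(P)$ for every $Q\subset P$ with $|Q|<\beta n$.
\end{definition}
The definition in~\cite{Ding} also asks that $\beta$ be essentially as large as possible. We do not need that condition.

Our only geometric tool is the following identity, known as Stewart's theorem. It holds for all vectors $x,y$ and all $\theta\in[0,1]$, as one sees by expanding both sides:
\begin{equation}
(1-\theta)\|x\|^2+\theta\|y\|^2=\|(1-\theta)x+\theta y\|^2+\theta(1-\theta)\|x-y\|^2. \label{eq-stewart}
\end{equation}

\section{Two Balls from One Sampling Loop}
\label{sec-loop}

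Algorithm~\ref{alg-loop} returns one candidate for each kind of approximation.

\begin{algorithm}[H]
\caption{\textbf{The Sampling Loop}}
\label{alg-loop}
\begin{algorithmic}[1]
\REQUIRE A point set $P$, a parameter $\tau\in(0,1)$, and a batch size $m$.
\STATE Let $T=\lceil 2/\tau^2\rceil+2$. Sample a point $p_1$ and set $c_1=p_1$.
\FOR{$t=2,\dots,T$}
\STATE Sample $m$ points, and let $p_t$ be the one farthest from $c_{t-1}$.
\STATE Set $r_t=\|p_t-c_{t-1}\|$ and $c_t=c_{t-1}+\frac{2}{t+1}(p_t-c_{t-1})$.
\ENDFOR
\STATE Let $\rho=r_j$ be the smallest of $r_2,\dots,r_T$, and let $\sigma=\rho/(1+\tau^2)$.
\STATE Return $\Brad=\B\big(c_T,\frac{1+\tau}{1-\tau}\sigma\big)$ and $\Bcov=\B(c_{j-1},\rho)$.
\end{algorithmic}
\end{algorithm}

\textbf{Running time.} The loop draws at most $Tm$ points and takes $O(Tmd)$ time. It needs $O(d)$ space, for the current center, the farthest point of the batch so far, and the best pair $(c_{t-1},r_t)$ so far.

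The first lemma is deterministic. It holds whichever points are sampled.

\begin{lemma}
\label{lem-key}
Let $\B(o,R)$ be any ball containing $p_1,\dots,p_T$. Then
\begin{enumerate}
\item[(a)] $\sigma\le R$, so $\Brad$ has radius at most $\frac{1+\tau}{1-\tau}R$;
\item[(b)] if $\rho\ge(1-\tau^2)R$, then $\Brad$ contains $\B(o,R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_t=1+\dots+t=t(t+1)/2$. For $t\ge2$, apply (\ref{eq-stewart}) with $x=c_{t-1}-o$, $y=p_t-o$ and $\theta=\frac2{t+1}$, and multiply by $w_t$:
\[
w_{t-1}\|c_{t-1}-o\|^2+t\|p_t-o\|^2=w_t\|c_t-o\|^2+\frac{t(t-1)}{t+1}\,r_t^2 .
\]
Here $\|p_t-o\|\le R$, $r_t\ge\rho$ and $\frac{t(t-1)}{t+1}\ge t-2$. Summing over $t=2,\dots,T$ and using $\|c_1-o\|\le R$, we get
\[
w_TR^2\ \ge\ w_T\|c_T-o\|^2+\frac{(T-1)(T-2)}{2}\,\rho^2 .
\]
Divide by $w_T$. Since $\frac{T-1}{T+1}\ge\frac{T-2}{T}\ge\frac1{1+\tau^2}$, it follows that
\begin{equation}
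\|c_T-o\|^2+\sigma^2\le R^2. \label{eq-key}
\end{equation}
This proves (a). In (b) we have $\sigma\ge\frac{1-\tau^2}{1+\tau^2}R$, so (\ref{eq-key}) gives $\|c_T-o\|\le\frac{2\tau}{1+\tau^2}R$. Hence
\[
R+\|c_T-o\|\le\frac{(1+\tau)^2}{1+\tau^2}R=\frac{1+\tau}{1-\tau}\cdot\frac{1-\tau^2}{1+\tau^2}R\le\frac{1+\tau}{1-\tau}\,\sigma ,
\]
and the triangle inequality gives $\B(o,R)\subseteq\Brad$.
\qed\end{proof}

\begin{lemma}
\label{lem-sample}
Let $\delta,\eta\in(0,1)$ and $m=\lceil\frac1\delta\ln\frac T\eta\rceil$. With probability at least $1-\eta$, the ball $\Bcov$ misses fewer than $\delta n$ points.
\end{lemma}
\begin{proof}
Fix a round $t$ and condition on the earlier rounds. Let $F$ consist of the $\lceil\delta n\rceil$ points of $P$ farthest from $c_{t-1}$, with ties broken arbitrarily. The batch avoids $F$ with probability at most $(1-\delta)^m\le\eta/T$. If it contains some $q\in F$, then $\B(c_{t-1},r_t)$ misses only points of $F\setminus\{q\}$, and there are fewer than $\delta n$ of these. Now take a union bound over the rounds.
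\qed\end{proof}

\begin{remark}[kernels]
The loop and both lemmas work in any inner product space. Each center is a convex combination of $p_1,\dots,p_T$, so it can be stored by its coefficients and its squared norm. A distance then costs $O(T)$ kernel evaluations.
\end{remark}

\section{Sublinear Time Algorithm for Stable Instances}
\label{sec-stable}

On a stable instance, a ball that misses few points cannot be small. So the hypothesis of Lemma~\ref{lem-key}(b) holds, and no pass is needed.

\begin{theorem}
\label{thm-stable}
Let $\epsilon,\eta,\beta_0\in(0,1)$, and let $P$ be $(\epsilon^2,\beta)$-stable with $\beta\ge\beta_0$. Run Algorithm~\ref{alg-loop} with $\tau=\epsilon$ and $m=\lceil\frac1{\beta_0}\ln\frac T\eta\rceil$. With probability at least $1-\eta$, the ball $\Brad$ is a $\frac{1+\epsilon}{1-\epsilon}$-radius approximation. The running time is $O\big(\frac{d}{\epsilon^2\beta_0}\log\frac2{\epsilon\eta}\big)$.
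\end{theorem}
\begin{proof}
By Lemma~\ref{lem-sample}, with probability at least $1-\eta$ the ball $\Bcov$ misses fewer than $\beta n$ points. Stability then gives $\rho\ge\Rad(P\cap\Bcov)>(1-\epsilon^2)\Rad(P)$. Apply Lemma~\ref{lem-key} to the MEB of $P$.
\qed\end{proof}

This implies \cite[Theorem~4]{Ding}. The explicit ratio proved there is at least $\frac{1+3\epsilon}{1-\epsilon^2}$, which exceeds $\frac{1+\epsilon}{1-\epsilon}$.

\begin{remark}[robustness of the center]
We do not use Ding's theorem on the center of a stable instance \cite[Theorem~2]{Ding}, but it also follows from~(\ref{eq-stewart}). Let $P$ be $(\epsilon^2,\beta)$-stable with MEB $\B(o,R)$. Suppose $\B(\tilde o,r)$ misses fewer than $\beta n$ points, and $r\le(1+\epsilon'^2)R$ with $\epsilon'\in(0,1)$. Put $s=(1-\epsilon^2)R$; by stability, $s<R$ and $s<r$. Let $a=\sqrt{R^2-s^2}$, $b=\sqrt{r^2-s^2}$ and $\theta=a/(a+b)$. By stability again, some $p\in P\cap\B(\tilde o,r)$ is at distance more than $s$ from $(1-\theta)o+\theta\tilde o$. Applying (\ref{eq-stewart}) to $o-p$ and $\tilde o-p$ gives
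\[
\theta(1-\theta)\|\tilde o-o\|^2<(1-\theta)a^2+\theta b^2=ab .
\]
Hence $\|\tilde o-o\|<a+b$. As $a^2\le2\epsilon^2R^2$ and $b^2\le(2\epsilon^2+3\epsilon'^2)R^2$, we obtain Ding's bound $\|\tilde o-o\|<(2\sqrt2\,\epsilon+\sqrt3\,\epsilon')R$.
\end{remark}

\section{Sublinear Time Algorithm for General MEB}
\label{sec-general}

Without stability, we use the pass to check whether $\Brad$ works. If it does not, Lemma~\ref{lem-key} shows that $\Bcov$ is small.

\begin{algorithm}[H]
\caption{\textbf{Hybrid Approximation}}
\label{alg-hybrid}
\begin{algorithmic}[1]
\REQUIRE A point set $P$ and parameters $\epsilon,\delta,\eta\in(0,1)$.
\STATE Run Algorithm~\ref{alg-loop} with $\tau=\frac{\epsilon}{2+\epsilon}$ and $m=\lceil\frac1\delta\ln\frac T\eta\rceil$.
\STATE In one pass, test whether $P\subseteq\Brad$. If so, return $\Brad$; otherwise return $\Bcov$.
\end{algorithmic}
\end{algorithm}

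\begin{theorem}[Main Theorem]
\label{thm-main}
Let $P$ be any set of $n$ points in $\mathbb{R}^d$. With probability at least $1-\eta$, Algorithm~\ref{alg-hybrid} returns either a $(1+\epsilon)$-radius approximation, or a $(1-\delta)$-covering approximation of radius less than $(1-\epsilon^2/9)\Rad(P)$, and it reports which. It uses
\[
h=O\Big(\frac1{\epsilon^2\delta}\log\frac2{\epsilon\eta}\Big)
\]
uniform samples, one pass, $O(d)$ space and $O((n+h)d)$ time. If the input has at most $M$ non-zero entries, the time is $O(n+hd+M)$.
\end{theorem}
\begin{proof}
We have $\frac{1+\tau}{1-\tau}=1+\epsilon$ and $\tau>\epsilon/3$. Apply Lemma~\ref{lem-key} to the MEB of $P$. If $P\subseteq\Brad$, then $\Brad$ is a $(1+\epsilon)$-radius approximation by part~(a). Otherwise, part~(b) shows that $\Bcov$ has radius $\rho<(1-\tau^2)\Rad(P)$. By Lemma~\ref{lem-sample}, the probability that $\Bcov$ misses $\delta n$ or more points is at most $\eta$.

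The loop draws at most $h=Tm$ points, in $O(hd)$ time and $O(d)$ space. The pass takes $O(nd)$ time. For sparse input it takes $O(n+d+M)$ time, because $\|p-c_T\|^2=\|p\|^2-2\langle p,c_T\rangle+\|c_T\|^2$ and the last term is computed only once.
\qed\end{proof}

\begin{remark}[dependence on $\delta$]
\label{rem-delta}
Theorem~7 of~\cite{Ding} has constant success probability, and its factor $h(\epsilon,\delta)$ is printed as $O\big(\frac{1}{1-\delta/2}\exp(O(1/\epsilon^2))\big)$. That formula suppresses a factor $1/\delta$: the algorithm behind it draws $\Omega(1/\delta)$ points in each of its $\exp(\Theta(1/\epsilon^2))$ trials. Theorem~\ref{thm-main} improves the bound that this algorithm achieves, for all $\epsilon$ and $\delta$.

We also meet the printed space bound always, and the printed time bounds whenever $\delta\ge\exp(-O(1/\epsilon^2))$ or $\delta n\ge\epsilon^{-2}\log(2/\epsilon)$. The first case is immediate. In the second, $h=O(n)$ and the time is $O(nd)$; for sparse input each sample costs $O(1+M/n)$ in expectation, so the expected time is $O(n+M+d/\epsilon^2)$. For still smaller $\delta$ we claim no time bound free of $\delta$, and the proof in~\cite{Ding} does not give one.
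\end{remark}

\section{Extension: MEB with Outliers}
\label{sec-outlier}

Let $\gamma\ge0$ and $\delta>0$ with $\gamma+\delta<1$, and assume that $\gamma n$ is an integer. In this section $\B(o,R)$ is a smallest ball covering $(1-\gamma)n$ points, and $\Popt$ is a set of $(1-\gamma)n$ points that it covers. The other points are {\em outliers}. Following~\cite{Ding}, we consider three kinds of solutions:
\begin{itemize}
\item a {\em radius approximation} misses at most $\gamma n$ points and has radius at most $(1+\epsilon)R$;
\item a {\em covering approximation} misses at most $(\gamma+\delta)n$ points and has radius at most $R$;
\item a {\em bi-criteria approximation} misses at most $(\gamma+\delta)n$ points and has radius at most $(1+\epsilon)R$.
\end{itemize}
As in~\cite{Ding}, we repeat the algorithm until some run is likely to have selected no outlier. The loop needs only a smaller batch, so that a batch has a fair chance of being free of outliers. Write
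\[
N(\tau,\delta)=\Big\lceil\frac2{1-\gamma}\Big(\frac{e(\gamma+\delta)}{\delta}\Big)^{T-1}\Big\rceil,\qquad\text{where } T=\lceil2/\tau^2\rceil+2 .
\]

\begin{theorem}
\label{thm-outlier}
Let $\epsilon\in(0,1)$. Each of the following can be computed with probability at least $3/4$.
\begin{enumerate}
\item[(i)] A radius approximation or a covering approximation, using uniform samples, one pass, $O(Nd)$ space and $O\big(N(n+\frac{1}{\epsilon^2(\gamma+\delta)})d\big)$ time, where $N=N(\frac\epsilon{2+\epsilon},\delta)$. For sparse input, the term $Nnd$ becomes $N(n+M)$.
\item[(ii)] A bi-criteria approximation, using only uniform samples and $O\big(\frac{\gamma+\delta}{\delta^2}\,dN\log N\big)$ time, where $N=N(\sqrt\epsilon,\delta/2)$.
\end{enumerate}
\end{theorem}

These correspond to Theorem~9 and Corollary~2 of~\cite{Ding}. In~(ii), the number of runs is $O\big(\frac1{1-\gamma}(e+2e\gamma/\delta)^{\lceil2/\epsilon\rceil+1}\big)$; the count in that corollary has exponent $2/\epsilon+1$ and base at least $3+15\gamma/\delta$.

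For the proof, call a run of Algorithm~\ref{alg-loop} {\em good} if $p_1,\dots,p_T\in\Popt$ and $\Bcov$ misses at most $(\gamma+\delta)n$ points.

\begin{lemma}
\label{lem-good}
Let $m=\lfloor1/(\gamma+\delta)\rfloor$. With probability at least $1-e^{-2}$, one of $N(\tau,\delta)$ independent runs is good.
\end{lemma}
\begin{proof}
Put $s=\gamma+\delta$. The point $p_1$ lies in $\Popt$ with probability $1-\gamma$. In round $t$, let $F$ consist of the $\lceil\delta n\rceil$ points of $\Popt$ farthest from $c_{t-1}$. If the batch meets $F$ and contains no outlier, then $p_t\in\Popt$ and $\B(c_{t-1},r_t)$ misses at most $sn$ points. Given the earlier rounds, this has probability at least
\[
(1-\gamma)^m-(1-s)^m\ \ge\ m\delta(1-s)^{m-1}\ \ge\ \frac\delta s\Big(\frac m{m+1}\Big)^m\ \ge\ \frac{\delta}{es}.
\]
The middle step holds because $x(1-x)^{m-1}$ increases on $[0,\frac1m]$ and $\frac1{m+1}<s\le\frac1m$. So each run is good with probability at least $(1-\gamma)(\frac{\delta}{es})^{T-1}\ge2/N(\tau,\delta)$, and the lemma follows.
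\qed\end{proof}

\begin{proof}\textbf{(of Theorem~\ref{thm-outlier})}
(i) Make the runs of Lemma~\ref{lem-good} with $\tau=\frac\epsilon{2+\epsilon}$. In one pass, count the points missed by each of the $2N$ balls. Keep each $\Brad$ that misses at most $\gamma n$ points, and give it a score equal to its radius divided by $1+\epsilon$. Keep each $\Bcov$ that misses at most $(\gamma+\delta)n$ points, with score equal to its radius. Return a kept ball of least score.

Apply Lemma~\ref{lem-key} to a good run. Either $\Brad$ contains $\Popt$ and has radius at most $(1+\epsilon)R$, or $\rho<R$. In both cases some kept ball has score at most $R$. So does the returned ball, which is what we need. The runs cost $O(NTmd)$ time, and the pass costs $N$ times as much as in Theorem~\ref{thm-main}, up to a constant factor.

(ii) Make the runs of Lemma~\ref{lem-good} with $\tau=\sqrt\epsilon$ and with $\delta/2$ in place of $\delta$. In a good run, $\Bcov$ misses at most $(\gamma+\delta/2)n$ points, and $\rho\le(1+\epsilon)R$ by Lemma~\ref{lem-key}(a). Draw $k=\lceil32(\gamma+\delta)\delta^{-2}\ln(10N)\rceil$ new points. Return the smallest of the balls $\Bcov$ that miss at most $(\gamma+3\delta/4)k$ of them.

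We use the standard Chernoff bounds: a binomial variable with mean $\mu$ is at least $\mu+a$ with probability at most $e^{-a^2/(2\mu+2a)}$, and at most $\mu-a$ with probability at most $e^{-a^2/(2\mu)}$. Take $a=\delta k/4$ and a union bound over the $N$ balls. With probability at least $0.9$, every ball missing at most $(\gamma+\delta/2)n$ points passes the test, and every ball missing more than $(\gamma+\delta)n$ points fails it. So the output is correct with probability at least $0.9-e^{-2}>3/4$. The time is $O(N(Tm+k)d)$, and $Tm=O(k)$ because $\ln N\ge T-1$.
\qed\end{proof}

\section{Future Work}

We do not know whether the hybrid guarantee can be achieved with one pass and substantially fewer than $1/(\epsilon^2\delta)$ samples. It would also be interesting to find analogues of inequality~(\ref{eq-key}) for the other shapes studied in~\cite{Ding}, such as flats and unions of balls.

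\end{document}
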